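\documentclass[aps,prl,preprint,a4paper]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Rigid-body dynamics of localized structures in dissipative systems with delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how a stable localized structure of arbitrary shape starts to move in the planar Swift-Hohenberg equation with delayed feedback. A Lyapunov functional excludes moving and oscillating structures of any amplitude as long as the product of delay time and feedback strength does not exceed one. Just above this value we prove that all nearby solutions are governed by Kirchhoff's equations for a rigid body in a fluid, with negative linear and positive cubic friction. All coefficients are integrals of the stationary profile. We show that every non-radial structure can rotate, that an anisotropic one can drift stably only along its axis of largest effective mass, and that a chiral one generically moves on a circle. Explicit stability criteria are derived for drift, rotation and periodic wobbling or tumbling.
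\end{abstract}
\maketitle

Time-delayed feedback (TDF) was introduced to stabilize periodic orbits~\cite{Pyragas}, but in spatially extended systems it also creates dynamics of its own. A prominent example is the motion of localized structures (LSs). Tlidi \emph{et al.} found that a radial spot of the Swift-Hohenberg equation drifts once the product $a$ of delay time and feedback strength exceeds one, and they computed its velocity~\cite{Tlidi09,Tlidi10}. Gurevich and Friedrich obtained order parameter equations for this spot by a mode truncation and reduced them to a pitchfork normal form, leaving non-radial LSs aside~\cite{GF}. Later work treated reaction-diffusion systems~\cite{Gurevich13}, laser models~\cite{Vladimirov14,Puzyrev16} and pinning by inhomogeneities~\cite{Tabbert17}. Without delay, rotating bound states~\cite{Moskalenko}, traveling dumbbells~\cite{Ophaus} and the preferred direction of elliptic camphor particles~\cite{Kitahata} have been studied in other models. For TDF, however, we know of no normal form for a non-radial LS and of no proof that the reduced equations govern the full dynamics.

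In this Letter we provide both. The difficulty is that rotation becomes critical together with the two translations. The three velocities then interact through quadratic terms, which are absent from the pitchfork normal form and dominate all terms contained in it. We first show that the threshold $a=1$ is global. Next we construct an attracting invariant manifold and compute the flow on it without truncating any mode. Finally, we classify the resulting motions. The normal form of Ref.~\cite{GF} is recovered as the radial case.

Our starting point is the delayed Swift-Hohenberg equation (DSHE) on the plane,
\begin{equation}\label{eq:DSHE}
\partial_t q=\mathfrak L q+\alpha\bigl(q(t)-q(t-\tau)\bigr),\qquad
\mathfrak Lq=-a_1\nabla^2q-a_2\nabla^4q+f(q_h+q).
\end{equation}
Here $a_1,a_2,\alpha,\tau>0$, $a=\alpha\tau$, and $f(u)=Y+Cu-u^3$ with real $Y,C$. The field $q$ is measured from a homogeneous state $q_h$, $f(q_h)=0$. The state of the system is the segment $q(t+\theta)$, $-\tau\le\theta\le0$, in the space $X=C([-\tau,0],H^2(\mathbb R^2))$. Brackets and norms of fields refer to $L^2$. One has $\mathfrak Lq=-\delta\mathcal F/\delta q$ with the free energy
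\[
\mathcal F[q]=\int\Bigl(\frac{a_2}{2}(\nabla^2q)^2-\frac{a_1}{2}|\nabla q|^2-\int_0^qf(q_h+u)\,du\Bigr)d\mathbf x .
\]
This variational structure survives the feedback up to $a=1$. Indeed, let
\[
\mathcal V=\mathcal F[q(t)]+\frac{\alpha}{2}\int_0^\tau(\tau-s)\,\|\dot q(t-s)\|^2ds ;
\]
functionals of this kind are known from the theory of small delays~\cite{Friesecke}. The feedback term equals $\alpha\int_0^\tau\dot q(t-s)\,ds$, and the time derivative of the integral in $\mathcal V$ is $\tau\|\dot q(t)\|^2-\int_0^\tau\|\dot q(t-s)\|^2ds$. Completing the square gives, for $t>\tau$,
\begin{equation}\label{eq:Lyap}
\dot{\mathcal V}=-(1-a)\|\dot q(t)\|^2-\frac{\alpha}{2}\int_0^\tau\|\dot q(t)-\dot q(t-s)\|^2ds .
\end{equation}
Suppose that $a\le1$ and that a solution is periodic in time up to a Euclidean motion. Then $\mathcal V$ is periodic and monotone, hence constant. By Eq.~\eqref{eq:Lyap} $\dot q$ does not depend on $t$, and it vanishes because $\|q\|$ is periodic. That is, \emph{for $a\le1$ the DSHE has no drifting, rotating or breathing LS of any amplitude}.

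From now on $\tau$ is fixed and $q_0\neq0$ is a smooth, exponentially localized stationary solution that is stable without feedback. By this we mean that the kernel of the self-adjoint operator $L=\mathfrak L'(q_0)$ is spanned by the Goldstone modes $\partial_1q_0$, $\partial_2q_0$, $\partial_\varphi q_0$, where $\partial_\varphi=x_1\partial_2-x_2\partial_1$, and that the rest of its spectrum lies in $\mu\le-\mu_*<0$. Stable non-radial LSs are known from numerics~\cite{Lloyd} and from computer-assisted proofs~\cite{Cadiot,Blanco}. For a radial spot the rotational mode and the angle $\phi$ below are omitted.

A shift of the origin adds an arbitrary combination of $\partial_1q_0$ and $\partial_2q_0$ to $\partial_\varphi q_0$. We can therefore choose origin and axes so that the three modes are orthogonal, with
\[
M_1=\|\partial_1q_0\|^2\ \ge\ M_2=\|\partial_2q_0\|^2,\qquad I=\|\partial_\varphi q_0\|^2 .
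\]
These numbers will act as masses and moment of inertia. We call $x_1$ the heavy axis and $x_2$ the light axis.

Each $\mu$ in the spectrum of $L$ generates growth rates $\lambda$ with $\mu=\lambda-\alpha(1-e^{-\lambda\tau})$~\cite{Tlidi09}. Let $a=1$ and $\lambda=\kappa+i\omega$ with $\kappa\ge0$. The imaginary part reads $\omega\tau=e^{-\kappa\tau}\sin\omega\tau$, so $\omega=0$. The right-hand side of the relation is then positive unless $\lambda=0$. Hence the only critical root is the double root $\lambda=0$ at $\mu=0$.

The remaining decay is uniform in $\mu$. For $\mu\le-3\alpha$ the instantaneous damping is at least twice the delayed gain, and for $-3\alpha\le\mu\le-\mu_*$ uniformity follows from compactness. The spectral theorem and the theory of scalar delay equations~\cite{Hale} thus give an invariant splitting $X=X^c\oplus X^s$. The linearized flow decays exponentially on $X^s$, and $X^c$ consists of the segments $\psi_1+\theta\psi_2$ with $\psi_{1,2}\in\ker L$.

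To pass to the nonlinear problem we adapt the reduction near a group orbit~\cite{SSW} to delay equations. Let $J$ be the rotation by $\pi/2$ and put
\[
g=(\mathbf R,\phi)\in\mathbb R^3,\qquad Q(g)=q_0\bigl(e^{-\phi J}(\mathbf x-\mathbf R)\bigr),\qquad Q_i=\partial Q/\partial g^i .
\]
Let $L_g$, $X^c_g$, $X^s_g$ be the objects defined above at $Q(g)$, and let $\Pi_g$ be the projector onto $X^s_g$. We use the ansatz
\begin{equation}\label{eq:Ansatz}
q(t+\theta)=Q(g)+\theta\,v^iQ_i(g)+z(\theta),\qquad z\in X^s_g ,
\end{equation}
with summation over $i$. By the implicit function theorem $(g,v,z)$ are smooth local coordinates near each $Q(g)$, and $g$ is followed by continuity. Note that $z$ stays in the laboratory frame, so the unbounded generators of the motions act only on $q_0$. By symmetry all estimates are uniform in $g$.

We need the following classical theorem~\cite{HPS,Nipp}. Fix $k$ and a linear map $A$ of $\mathbb R^m$ whose eigenvalues have modulus one. Let $(y,z)\mapsto(Ay+F_1,F_2)$ map $\mathbb R^m\times\{\|z\|\le r\}$ into itself, with $z$ in a Banach space. Assume that $F_{1,2}$ and their derivatives up to order $k+1$ are bounded, that $\|\partial_zF_2\|\le1/2$, and that $\partial_yF_1$, $\partial_zF_1$, $\partial_yF_2$ are smaller than a constant depending only on $A$ and $k$. Then the points with an infinite backward orbit form an invariant $C^k$ graph $z=Z(y)$. Moreover, every orbit converges geometrically to an orbit in the graph and stays within a constant times $\|z-Z(y)\|$ of it.

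Choose $t_0$ so that the linearized flow $S_g$ over the time $t_0$ at $a=1$ satisfies $\|S_g\Pi_g\|\le1/4$, and take $0<r\ll\delta\ll1$. Replace $\alpha$ in Eq.~\eqref{eq:DSHE} by $\alpha+\delta\chi(|v|/r)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. This changes nothing for $|v|\le r$.

Consider the time-$t_0$ map of the modified equation for $|v|\le6r$, $\|z\|\le r$, $|a-1|\le r$. We extend it to all $z\in X$ in this ball by inserting $\Pi_g$, and we treat $a$ as one more constant coordinate. The map is smooth because $H^2$ is an algebra. Since $q(t)-q(t-\tau)=O(r)$, it differs from
\[
(g,v,z)\mapsto(g+t_0v,\ v,\ S_g\Pi_gz)
\]
by terms of size $O(\delta r)$ with first derivatives $O(\delta)$. Cutting these terms off smoothly beyond $|v|=5r$ and $|a-1|=r/2$ preserves both bounds. The theorem then gives a graph $\mathcal W$ with $\|Z\|=O(\delta r)$, for $k$ as large as we wish. Being unique, $\mathcal W$ inherits the symmetries of the problem. It contains every $Q(g)$ and is tangent to $X^c_g$ there at $a=1$.

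The added gain makes $\mathcal W$ invariant in continuous time as well. It moves one root of each Goldstone mode to $2\delta+O(\delta^2)$. On $\mathcal W$, for $3r\le|v|\le4r$, one step therefore sends $v$ to $(1+2\delta t_0)v+O(\delta^2r+r^2)$ and increases $|v|$. Since no step changes $v$ by more than $O(\delta r)$, a backward orbit starting in $|v|\le3r$ never leaves that region. It is thus a solution of the modified equation for all $t\le0$. Its time shifts by at most $t_0$ are again backward orbits of the map, so they lie in $\mathcal W$. Hence the part $|v|<r$ of $\mathcal W$ is locally invariant under the original DSHE.

The condition $z\in X^s_g$ involves only $\langle Q_i,z(0)\rangle$ and moments $\int\theta^m\langle Q_i,z(\theta)\rangle d\theta$. Differentiating it along a solution and integrating by parts shows that $\dot g$ and $\dot v$ are smooth functions of the state. The flow on $\mathcal W$ is therefore an ordinary differential equation.

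We now compute this equation. After a near-identity change of coordinates on $\mathcal W$ we may write
\[
q(t)=Q(g)+w(g,v,a),\qquad\langle Q_i,w\rangle=0,\qquad v=\dot g .
\]
Denote by $\mathcal O_m$ any smooth function of $(g,v,a)$ bounded by a constant times $|v|\,(|v|+|a-1|^{1/2})^{m-1}$. Both $w$ and $\dot v$ vanish at $v=0$, and by tangency so do their $v$-derivatives at $v=0$, $a=1$. Thus $w$ and $\dot v$ are $\mathcal O_2$, and $d/dt=v\cdot\partial_g+\dot v\cdot\partial_v$ turns $\mathcal O_m$ into $\mathcal O_{m+1}$. In particular, $d^4q/dt^4$, $\ddot w$ and $\mathfrak Lq-L_gw$ are $\mathcal O_4$. Taylor's formula for $q(t-\tau)$ transforms Eq.~\eqref{eq:DSHE} into
\begin{equation}\label{eq:Expand}
\frac{\tau}{2}\ddot Q-L_gw=(a-1)\dot Q+\frac{\tau^2}{6}\dddot Q+\mathcal O_4 .
\end{equation}
Let $P$ be the orthogonal projector onto the complement of the Goldstone modes at $Q(g)$, and define
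\[
T=\tfrac12\|v^iQ_i\|^2,\qquad B(v,v)=P\,v^iv^jQ_{ij},\qquad \mathcal D=\tfrac14\|B(v,v)\|^2 ,
\]
where $Q_{ij}=\partial^2Q/\partial g^i\partial g^j$. Projecting Eq.~\eqref{eq:Expand} onto $Q_i$ removes $L_gw$ and shows that $\langle Q_i,\ddot Q\rangle=\mathcal O_3$. Consequently $\ddot Q=B(v,v)+\mathcal O_3$, and
\[
\langle Q_i,\dddot Q\rangle=\frac{d}{dt}\langle Q_i,\ddot Q\rangle-\langle v^jQ_{ij},\ddot Q\rangle=-\frac{\partial\mathcal D}{\partial v^i}+\mathcal O_4 .
\]
Since $\langle Q_i,\ddot Q\rangle$ is the Euler-Lagrange expression of $T$, the two projections of Eq.~\eqref{eq:Expand} give the \emph{order parameter equations}
\begin{align}
\frac{d}{dt}\frac{\partial T}{\partial v^i}-\frac{\partial T}{\partial g^i}&=\frac{2(a-1)}{\tau}\frac{\partial T}{\partial v^i}-\frac{\tau}{3}\frac{\partial\mathcal D}{\partial v^i}+\mathcal O_4 ,\label{eq:OPE}\\
w&=\frac{\tau}{2}L_g^{-1}B(v,v)+\mathcal O_3 .\label{eq:Shape}
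\end{align}
The left-hand side of Eq.~\eqref{eq:OPE} describes geodesic motion on the family of shifted and rotated profiles, as for slow solitons of wave equations~\cite{Manton}. The friction on the right is set by the curvature $B$ of this family.

This friction never vanishes. Indeed, $\|Q\|$ does not depend on $g$, so $\langle Q,Q_i\rangle=0$ and $\langle Q,B(v,v)\rangle=-2T$. Therefore $\mathcal D\ge T^2/\|q_0\|^2$. Multiplying Eq.~\eqref{eq:OPE} by $v^i$ gives
\begin{equation}\label{eq:Energy}
\dot T=\frac{4(a-1)}{\tau}\,T-\frac{4\tau}{3}\,\mathcal D+|v|\,\mathcal O_4 .
\end{equation}
Thus $T$ decreases when $|v|$ exceeds a large multiple of $|a-1|^{1/2}$. For $a>1$ it increases when $|v|\ne0$ is below a small multiple. In particular, orbits with small $v$, and the solutions converging to them, never reach the region where the equation was modified.

We have proved the following. \emph{For $a$ close to one, every solution starting in a fixed neighborhood of $q_0$ converges exponentially to a solution $Q(g)+w$ obeying Eqs.~\eqref{eq:OPE} and \eqref{eq:Shape}. For $a>1$ the latter is either at rest or moves forever, with $|v|$ eventually between two positive multiples of $\sqrt{a-1}$.} The bifurcation is supercritical for every shape, and the threshold found from Eq.~\eqref{eq:Lyap} is sharp.

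For a radial spot, symmetry makes $\dot{\mathbf V}$ parallel to $\mathbf V=\dot{\mathbf R}$, and Eq.~\eqref{eq:OPE} becomes
\[
\frac{\tau}{2}\dot{\mathbf V}=(a-1)\mathbf V-\frac{\tau^2}{6}\beta\,|\mathbf V|^2\mathbf V+\mathcal O_4,\qquad\beta=\frac{\|\partial_1^2q_0\|^2}{\|\partial_1q_0\|^2}.
\]
This is the pitchfork of Ref.~\cite{GF} with the velocity of Ref.~\cite{Tlidi09}, and the traveling spot is now seen to be nonlinearly stable. The truncated shape equations of Ref.~\cite{GF} do not contain the velocity and admit a moving spot with no deformation. Equation~\eqref{eq:Shape} shows that a deformation is always present. For drift along $x_1$ it equals $3(a-1)(\beta\tau)^{-1}L^{-1}\partial_1^2q_0$ to leading order.

For a non-radial LS we use the velocities in the body frame, $\mathbf V=e^{-\phi J}\dot{\mathbf R}$ and $\Omega=\dot\phi$. Set
\[
\bm\xi=\bigl(\sqrt{M_1}\,V_1,\sqrt{M_2}\,V_2,\sqrt I\,\Omega\bigr),\qquad
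(G_1,G_2,G_3)=\Bigl(\frac{\partial_1}{\sqrt{M_1}},\frac{\partial_2}{\sqrt{M_2}},\frac{\partial_\varphi}{\sqrt I}\Bigr).
\]
Then $T=|\bm\xi|^2/2$ and $\mathcal D=\frac14\|\sum\xi_i\xi_jB_{ij}\|^2$ with $B_{ij}=PG_iG_jq_0$. The momentum in the laboratory frame is $e^{\phi J}(M_1V_1,M_2V_2)$, and $\partial T/\partial\phi=(M_1-M_2)V_1V_2$. Equation~\eqref{eq:OPE} thus takes \emph{the normal form}
\begin{equation}\label{eq:NF}
\dot\xi_i=c_i\,\xi_j\xi_k+\frac{2(a-1)}{\tau}\,\xi_i-\frac{\tau}{3}\frac{\partial\mathcal D}{\partial\xi_i}+\mathcal O_4,\qquad
\mathbf c=\frac{(M_2,\,-M_1,\,M_1-M_2)}{\sqrt{M_1M_2I}} .
\end{equation}
Here and below $\{i,j,k\}=\{1,2,3\}$, with no summation. By symmetry the remainder depends only on $\bm\xi$ and $a$. The quadratic part $E_i=c_i\xi_j\xi_k$ is Kirchhoff's system for a planar body in an ideal fluid~\cite{Lamb}.

The $G_i$ are skew and $[G_i,G_j]$ is a multiple of $G_k$. Hence $\langle G_jq_0,G_i^2q_0\rangle=0$ and $B_{ii}=G_i^2q_0$. We introduce
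\begin{equation}\label{eq:Gamma}
b_{ii}=\|G_i^2q_0\|^2,\qquad b_{ij}=2\|B_{ij}\|^2+\langle B_{ii},B_{jj}\rangle,\qquad\Gamma_i=b_{ij}+b_{ik}-2b_{ii}.
\end{equation}
At the $i$th unit vector one has $4\mathcal D=b_{ii}$, $\partial^2\mathcal D/\partial\xi_i^2=3b_{ii}$ and $\partial^2\mathcal D/\partial\xi_j^2=b_{ij}$. It follows that $\Gamma_i$ is the Laplacian of $\mathcal D$ on the unit sphere at that point. For $a>1$ we put $\varepsilon=\sqrt{6(a-1)}$, $\bm\xi=\varepsilon\bm\zeta/\tau$ and $s=\varepsilon t/\tau$, so that
\begin{equation}\label{eq:Scaled}
\frac{d\bm\zeta}{ds}=\mathbf E(\bm\zeta)+\frac{\varepsilon}{3}\bigl(\bm\zeta-\nabla\mathcal D(\bm\zeta)\bigr)+O(\varepsilon^2).
\end{equation}
The remainder is $\varepsilon^2$ times a smooth function. All statements below hold for sufficiently small $\varepsilon$. Stability is understood up to Euclidean motions and carries over to the DSHE, because $\mathcal W$ attracts with asymptotic phase.

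Steady motions are nonzero fixed points of Eq.~\eqref{eq:Scaled}. By Eq.~\eqref{eq:Energy} they have $|\bm\zeta|$ of order one, so $\mathbf E=O(\varepsilon)$. If $M_1>M_2$, all $c_i$ are nonzero and $\bm\zeta$ lies within $O(\varepsilon)$ of a coordinate axis. Near the $i$th axis write $\zeta_{j,k}=\varepsilon\eta_{j,k}$ and divide by $\varepsilon$. At $\varepsilon=0$ the equations read
\[
\zeta_i=b_{ii}\zeta_i^3,\qquad 3c_j\zeta_i\eta_k=\zeta_i^3\langle B_{ii},B_{ij}\rangle,\qquad 3c_k\zeta_i\eta_j=\zeta_i^3\langle B_{ii},B_{ik}\rangle .
\]
They have two nonzero solutions, both nondegenerate, and each continues uniquely to $\varepsilon>0$.

At $\varepsilon=0$ the $i$th row and column of the Jacobian vanish, and its eigenvalues are $0$ and $\pm\zeta_i\sqrt{c_jc_k}$. Since $c_1c_3>0$, the fixed points on the second axis are saddles. On the first and third axes the pair is imaginary. The Jacobian of $\mathbf E$ has zero diagonal, so the simple eigenvalue moves to $-2\varepsilon/3+O(\varepsilon^2)$, while the trace is $-\varepsilon(2+\Gamma_i/b_{ii})/3+O(\varepsilon^2)$. The pair therefore acquires the real part $-\varepsilon\Gamma_i/(6b_{ii})+O(\varepsilon^2)$.

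That is, \emph{an LS with $M_1>M_2$ has exactly six steady motions near rest: drift in both directions along either axis, and rotation in both senses}. To leading order their speeds are
\begin{equation}\label{eq:Speeds}
V_i^2=\frac{6(a-1)}{\tau^2}\frac{\|\partial_iq_0\|^2}{\|\partial_i^2q_0\|^2},\qquad
\Omega^2=\frac{6(a-1)}{\tau^2}\frac{\|\partial_\varphi q_0\|^2}{\|\partial_\varphi^2q_0\|^2}.
\end{equation}
\emph{Drift along the light axis is always unstable. Drift along the heavy axis is asymptotically stable for $\Gamma_1>0$ and unstable for $\Gamma_1<0$, and the same holds for rotation with $\Gamma_3$.} The light-axis instability has the rate $|V_2|\sqrt{M_2(M_1-M_2)/(M_1I)}$, of order $\sqrt{a-1}$. It is thus much faster than the drift instability itself. The argument for rotation uses only $c_1c_2\neq0$, so it applies to \emph{every} non-radial LS.

The value of $\eta_3$ for $i=1$ shows that the drifting LS turns with the angular velocity
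\begin{equation}\label{eq:Turn}
\Omega=-\frac{2(a-1)}{\tau}\,\frac{\langle\partial_1^2q_0,\partial_1\partial_2q_0\rangle}{\|\partial_1^2q_0\|^2}+O(\varepsilon^3).
\end{equation}
If the heavy axis is a mirror line, uniqueness forces the path to be exactly straight. A chiral LS for which the scalar product is nonzero moves on a circle whose radius scales as $(a-1)^{-1/2}$.

The normal form also yields unsteady motions for $M_1>M_2$. Write $\bm\zeta=\sigma\mathbf e$ with $|\mathbf e|=1$, and let $\nabla_S$ be the gradient on the sphere. Up to $O(\varepsilon^2)$,
\[
\frac{d\sigma}{ds}=\frac{\varepsilon}{3}\sigma\bigl(1-4\sigma^2\mathcal D(\mathbf e)\bigr),\qquad
\frac{d\mathbf e}{ds}=\sigma\,\mathbf e\times\nabla_SK-\frac{\varepsilon}{3}\sigma^2\nabla_S\mathcal D,\qquad K=\frac{c_1e_3^2-c_3e_1^2}{2}.
\]
At $\varepsilon=0$ the vector $\mathbf e$ runs along level curves of $K$. For $K<0$ these encircle the first axis, and the LS wobbles about its heavy direction. For $K>0$ they encircle the third axis, and the LS tumbles. Define the Melnikov function~\cite{GH}
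\[
\Phi(K)=\oint\frac{\nabla_SK\cdot\nabla_S\mathcal D}{|\nabla_SK|}\,dl
\]
over one component of the level set. It depends on $q_0$ only.

Since $ds=dl/(\sigma|\nabla_SK|)$, one revolution changes $K$ by $-\varepsilon\sigma\Phi(K)/3+O(\varepsilon^2)$. It changes $\sigma$ by a positive multiple of $\varepsilon(1-4\sigma^2\overline{\mathcal D})$, up to $O(\varepsilon^2)$, where $\overline{\mathcal D}$ is the time average. At a zero of these leading terms their Jacobian is triangular. Hence \emph{every simple zero $K\neq0$ of $\Phi$ gives a periodic wobbling or tumbling motion, which is stable for $\Phi'>0$ and unstable for $\Phi'<0$}.

By the divergence theorem $\Phi$ has the sign of $\Gamma_1$ near the minimum of $K$ and the sign of $-\Gamma_3$ near its maximum. It is continuous at $K=0$ because $\mathcal D$ is even. So if both $\Gamma_1$ and $\Gamma_3$ are negative, a stable periodic motion exists, provided that the zeros of $\Phi$ are simple and $\Phi(0)\ne0$.

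Next we consider LSs with $n$-fold rotational symmetry, $n=3$ or $n\ge5$, which include hexagon patches. Here $M_1=M_2=M=\|\nabla q_0\|^2/2$. The products $\langle Q_i,Q_j\rangle$ are constant, so $\langle Q_i,Q_{jk}\rangle=0$ for all indices. With $\psi=\partial_\varphi q_0$ this gives
\[
B=(\mathbf V\cdot\nabla)^2q_0+2\Omega\,\mathbf V\cdot\nabla\psi+\Omega^2\partial_\varphi\psi .
\]
Let $\zeta_1+i\zeta_2=\rho e^{i\vartheta}$. A quartic polynomial contains harmonics of $\vartheta$ up to the fourth only, and the symmetry leaves
\[
4\mathcal D=b_{11}\rho^4+2b_{13}\rho^2\zeta_3^2+b_{33}\zeta_3^4+4\gamma\rho^3\zeta_3\cos3(\vartheta-\vartheta_0),
\]
with $\gamma=0$ for $n\ge5$. Averaging $\|B\|^2$ over $\vartheta$ yields $b_{11}=3\|\nabla^2q_0\|^2/(8M^2)$ and $b_{13}=3\|\nabla\psi\|^2/(2MI)$. Now $\Gamma_1=b_{13}-b_{11}$ and $\Gamma_3=2(b_{13}-b_{33})$, that is,
\begin{equation}\label{eq:Criteria}
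\Gamma_1>0\iff\frac{2\|\nabla\psi\|^2}{\|\psi\|^2}>\frac{\|\nabla^2q_0\|^2}{\|\nabla q_0\|^2},\qquad
\Gamma_3>0\iff\frac{3\|\nabla\psi\|^2}{\|\nabla q_0\|^2}>\frac{\|\partial_\varphi\psi\|^2}{\|\psi\|^2}.
\end{equation}

For $n\ge5$ the field $\mathbf E$ only turns $\vartheta$. The function $U=\mathcal D-|\bm\zeta|^2/2$ of $(\rho,\zeta_3)$ then obeys
\[
\frac{dU}{ds}=-\frac{\varepsilon}{3}|\nabla U|^2+O(\varepsilon^2)|\nabla U| .
\]
If $\Gamma_1\Gamma_3\neq0$, its critical points are nondegenerate. Apart from the repelling origin they are pure drift, pure rotation and, for $\Gamma_1\Gamma_3>0$, mixed states in which the LS drifts and spins. Drift is a minimum for $\Gamma_1>0$, rotation for $\Gamma_3>0$, and the mixed states are minima when both are negative. Each minimum is surrounded by a trapping region of size $O(\varepsilon)$.

Outside small neighborhoods of the critical points $U$ decreases strictly. An excursion from such a neighborhood to a fixed larger distance lowers $U$ by more than it varies inside, so the orbit cannot return. Therefore \emph{for $n\ge5$ every moving solution ends up near drift, rotation or a mixed state}, at a distance in $(\rho,\zeta_3)$ that tends to zero with $\varepsilon$.

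For $n=3$ and $\gamma\neq0$ the friction exerts a torque that orients the LS. Fixed points near the plane $\zeta_3=0$ satisfy $\zeta_3=0$, $\rho^2=1/b_{11}$ and $\cos3(\vartheta-\vartheta_0)=0$ up to $O(\varepsilon)$. The implicit function theorem gives six of them. The $\rho$-direction has the eigenvalue $-2\varepsilon/3+o(\varepsilon)$ and is coupled to the others only by entries $O(\varepsilon^2)$. To leading order the $(\vartheta,\zeta_3)$ block has trace $-\varepsilon\Gamma_1/(3b_{11})$ and determinant $\pm\varepsilon\gamma\rho^3/\sqrt I$, with alternating sign. After rescaling $\zeta_3$ by $\sqrt\varepsilon$ the coupling is $O(\varepsilon^{3/2})$ and does not affect stability. Thus three orientations are saddles, and the other three are stable for $\Gamma_1>0$ and unstable for $\Gamma_1<0$.

The first criterion in Eq.~\eqref{eq:Criteria} can be checked without knowing the profile. Let $k_c^2=a_1/(2a_2)$. Stationarity of $\mathcal F$ under dilations of $q_0$ gives
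\[
\mathcal F[q_0]=a_2\bigl(\|\nabla^2q_0\|^2-k_c^2\|\nabla q_0\|^2\bigr).
\]
On the other hand, $L\psi=0$ and $L\le0$ imply
\[
0<-\sum_{m=1,2}\langle x_m\psi,Lx_m\psi\rangle=\frac12\sum_{m=1,2}\langle\psi,[x_m,[x_m,L]]\psi\rangle=8a_2\|\nabla\psi\|^2-2a_1\|\psi\|^2 .
\]
The inequality is strict, because $Lx_m\psi=0$ would mean $k_m(k^2-k_c^2)\hat\psi=0$ in Fourier space. Hence $2\|\nabla\psi\|^2/\|\psi\|^2>k_c^2$. Comparing the two relations, we find that \emph{$\Gamma_1>0$ for every stable LS with $n=3$ or $n\ge5$ whose free energy does not exceed that of the background}.

Finally, the criteria become geometric for clusters. Suppose we are given stable LSs made of radial spots at positions $\ell\mathbf r_m$, $\sum\mathbf r_m=0$, plus a remainder. Assume that the remainder tends to zero in $L^2$ as $\ell\to\infty$, together with its first and second derivatives with respect to $\partial_1$, $\partial_2$, $\ell^{-1}\partial_\varphi$. On the $m$th spot $\ell^{-1}\partial_\varphi$ tends to $J\mathbf r_m\cdot\nabla$. So $T$ and $\mathcal D$ tend to multiples of $\sum|\mathbf v_m|^2$ and $\sum|\mathbf v_m|^4$, where $\mathbf v_m=\mathbf V+\ell\Omega J\mathbf r_m$. Expanding the fourth power gives
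\[
\frac{\Gamma_1}{b_{11}}=\frac{2\,\overline{r_\perp^2}}{\overline{r^2}}+o(1),\qquad
\frac{\Gamma_3}{b_{11}}=4-\frac{2\,\overline{r^4}}{\bigl(\overline{r^2}\bigr)^2}+o(1).
\]
Here bars denote averages over the spots and $r_\perp$ is the coordinate across the $x_1$ axis. A widely spaced pair therefore rotates stably. For a hexagon with a central spot the two limits are $1$ and $5/3$, so drift and rotation coexist as attractors, and the initial data decide between them.

To conclude, the DSHE has a Lyapunov functional up to $a=1$, and just beyond this value every stable LS moves as a self-propelled rigid body. The normal form~\eqref{eq:NF} holds on an attracting invariant manifold and extends the pitchfork of Ref.~\cite{GF} to arbitrary shapes. It predicts rotation, selection of the drift axis, circular paths and bistability from integrals of the stationary profile alone. The reduction requires $a-1$ to be small at fixed $\tau$ and $q_0$, so it does not describe the oscillons and labyrinths seen in Ref.~\cite{GF} when shape modes become unstable. It also leaves open the drift direction for $n\ge4$, which involves terms of higher order, and the degenerate cases, namely $\Gamma_1\Gamma_3=0$, $\gamma=0$ for $n=3$, and $M_1=M_2$ without symmetry.

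\end{document}
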